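# Valdivia compact lines via connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalenda and Kubiś characterized the zero-dimensional Valdivia compact lines by three conditions on an associated linear order. We give a short proof from the definitions. Both sides of their theorem are equivalent to the existence of a connected graph on the order in which every interval is spanned by only countably many edges. The proof uses compactness, the pressing down lemma and the handshake lemma. It needs no retractions, inverse limits, elementary submodels or earlier results on Valdivia compacta.

## 1. Introduction

The *support* of a point of $\mathbb R^\Gamma$ is the set of its nonzero coordinates. A compact space is *Valdivia* if it embeds in some $\mathbb R^\Gamma$ so that its countably supported points are dense in it.

For a linearly ordered set $X$, let $\mathbb K(X)\subseteq\{0,1\}^X$ be the compact space of characteristic functions of final segments of $X$. These spaces are exactly the nonempty zero-dimensional compact lines. Throughout, "monotone" means nondecreasing or nonincreasing.

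**Theorem 1** (Kalenda–Kubiś [4, Theorem 3.1]). *The space $\mathbb K(X)$ is Valdivia if and only if the following three conditions hold.*

1. *$|X|\le\aleph_1$.*
2. *Every bounded monotone $\omega_1$-sequence has a limit in $X$.*
3. *For every stationary $S\subseteq\omega_1$ and every $f:S\to X$, there is a stationary $T\subseteq S$ such that $f|_T$ is monotone.*

**Previous work.** The only earlier proof I know is the one in [4]. It takes the necessity of (1) and (2) from earlier work of Kubiś [5] and Kalenda [3]. Both remaining implications pass through a theorem of Kubiś and Michalewski [7, Corollary 4.3]: the Valdivia compacta of weight at most $\aleph_1$ are the limits of continuous inverse sequences of metric compacta with right-invertible bonding maps. The retractions are then chosen increasing and translated into a condition on gaps. Two arguments with chains of elementary submodels finish the proof.

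**What is new.** We replace this machinery by one elementary object. Put
$$L=\{-\infty\}\cup X\cup\{+\infty\},$$
with the order topology. A pair $\{c,d\}\subseteq L$ *spans* $[a,b]$ if $c\le a<b\le d$. Call a graph with vertex set $L$ *thin* if, for all $a<b$, only countably many edges span $[a,b]$.

**Theorem 2.** *The following are equivalent.*

- **(V)** *$\mathbb K(X)$ is Valdivia.*
- **(G)** *There is a connected thin graph on $L$.*
- **(C)** *$|X|\le\aleph_1$, and every map from a stationary subset of $\omega_1$ to $L$ converges along some stationary subset of its domain.*
- **(M)** *Conditions (1)–(3) hold.*

Here $f$ *converges to $v$ along $T$* if each neighbourhood of $v$ contains $f(\alpha)$ for all but countably many $\alpha\in T$.

Theorem 1 is the equivalence of (V) and (M). The new ingredient is (G). The edges of the graph are the coordinates of an explicit Valdivia embedding. The bound $\aleph_1$ reduces to a bound on vertex degrees. Conditions (2) and (3) merge into one convergence statement, proved by induction on distance in the graph.

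Two ideas come from earlier work, and both are proved here in the form needed. The separating family in Step 1 is standard; see [2, Proposition 1.9] and [4, Lemma 2.2]. The good ordinals in Step 4 express the gap condition of [4, Lemmas 3.3 and 3.4].

We use two textbook facts about $\omega_1$ [1, Chapter 8]. A countable union of nonstationary sets is nonstationary. A function $r$ on a stationary set with $r(\alpha)<\alpha$ is constant on a stationary subset (*pressing down*).

Section 2 contains the whole proof. The appendix, which is independent of it, proves the companion theorem of [4] for compact lines that need not be zero-dimensional.

## 2. Proof of Theorem 2

Regard $K=\mathbb K(X)$ as the space of nondecreasing maps $k:L\to\{0,1\}$ with $k(-\infty)=0$ and $k(+\infty)=1$. For a two-element set $e=\{a,b\}\subseteq L$, put
$$U_e=U_{a,b}=\{k\in K:k(a)\ne k(b)\}.$$
These sets are nonempty and clopen, and they form a base of $K$. A nonempty intersection of two of them is again one of them. For $a<b$, we have $U_{a,b}\subseteq U_e$ exactly when $e$ spans $[a,b]$. In particular, distinct pairs give distinct sets.

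### Step 1. (V) implies (G)

Let $(h_\gamma)_{\gamma\in\Gamma}$ embed $K$ in $\mathbb R^\Gamma$ with a dense set $D$ of countably supported points. For each $\gamma$ and each rational open interval $J$ not containing $0$, the set $h_\gamma^{-1}(J)$ is open and $\sigma$-compact. Write it as a countable union of sets $U_e$. Let $\mathcal A$ consist of all the sets $U_e$ used, their nonempty finite intersections, and $K$. Then $\mathcal A$ separates points, meaning that some member contains exactly one of any two given distinct points. Moreover, each point of $D$ lies in only countably many members of $\mathcal A$.

Declare $e$ an edge if $U_e\in\mathcal A$. This graph is thin, because a point of $D\cap U_{a,b}$ lies in $U_e$ for every $e$ spanning $[a,b]$.

It remains to prove connectedness. Since intersection distributes over symmetric difference, the finite symmetric differences of members of $\mathcal A$ form an algebra of sets. This algebra separates points, so it contains every clopen set $W$. Indeed, by compactness of $K\setminus W$, each point of $W$ lies in a member contained in $W$, and finitely many such members cover $W$. So, given $x\in X$, there are distinct edges $e_1,\dots,e_n$ with
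$$U_{-\infty,x}=U_{e_1}\mathbin{\triangle}\cdots\mathbin{\triangle}U_{e_n}.$$

For $y\in X$, the characteristic functions of $[y,+\infty]$ and $(y,+\infty]$ are points of $K$ that differ only at $y$. Thus $U_e$ separates them if and only if $y\in e$. The displayed identity therefore shows that $x$ is the only element of $X$ of odd degree in the finite graph with edges $e_1,\dots,e_n$.

By the handshake lemma, the component of $x$ in that finite graph has a second vertex of odd degree, which must be $-\infty$ or $+\infty$. These two vertices are adjacent in the full graph, because $K\in\mathcal A$. Hence the full graph is connected.

### Step 2. (G) implies (V)

Let $E$ be the edge set of a connected thin graph. Consider the continuous map
$$K\to\{0,1\}^E,\qquad k\mapsto\bigl(1_{U_e}(k)\bigr)_{e\in E}.$$
It records the edges along which $k$ changes value. Since $k(-\infty)=0$ and the graph is connected, this determines $k$. So the map is an embedding.

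Given $a<b$, we find a point $k\in U_{a,b}$ that lies in $U_e$ for only countably many edges $e$.

- If $b$ has an immediate predecessor $c$, let $k$ be the characteristic function of $[b,+\infty]$. Every edge $e$ with $k\in U_e$ spans $[c,b]$.
- Otherwise, choose $a=c_0<c_1<\dots<b$, and let $k(x)=0$ exactly when $x\le c_n$ for some $n$. Every edge $e$ with $k\in U_e$ spans some $[c_n,c_{n+1}]$.

In both cases thinness gives the claim. So the countably supported points are dense.

### Step 3. (G) implies (C)

*Cardinality.* Fix a vertex $a$, and let $N$ be the set of its neighbours above $a$. By thinness, $N\cap[b,+\infty]$ is countable for each $b\in N$. If $N$ is uncountable, take $N_0\subseteq N$ of size $\aleph_1$. No element of $N$ is a lower bound of $N_0$, so
$$N=\bigcup_{b\in N_0}\bigl(N\cap[b,+\infty]\bigr)$$
has size $\aleph_1$. The same argument applies below $a$. Thus all degrees are at most $\aleph_1$, and connectedness gives $|L|\le\aleph_1$.

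*Convergence.* Let $f:S\to L$ with $S$ stationary. Shrinking $S$, assume that all $f(\alpha)$ have the same graph distance $n$ from $-\infty$. We use induction on $n$. For $n=0$ the map is constant, so let $n>0$.

Put $r(\alpha)=\min\{\beta\in S:f(\beta)=f(\alpha)\}$. If $r(\alpha)<\alpha$ on a stationary set, pressing down makes $f$ constant on a stationary set, and we are done. Otherwise we may restrict to the set where $r(\alpha)=\alpha$, on which $f$ is injective.

Choose a neighbour $g(\alpha)$ of $f(\alpha)$ at distance $n-1$ from $-\infty$. By induction, $g$ converges to some $v$ along a stationary $T\subseteq S$. We show that $f$ does too.

Fix $b>v$. Choose $a\in(v,b)$ if this interval is nonempty, and put $a=v$ otherwise. Then $g(\alpha)\le a$ for all but countably many $\alpha\in T$. If such an $\alpha$ also satisfies $f(\alpha)\ge b$, the edge $\{g(\alpha),f(\alpha)\}$ spans $[a,b]$. These edges have distinct upper ends, so by thinness there are only countably many such $\alpha$. Hence $f(\alpha)<b$ for all but countably many $\alpha\in T$. The argument below $v$ is symmetric.

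### Step 4. (C) implies (G)

Write $L=\{x_\xi:\xi<\omega_1\}$, allowing repetitions, and put $L_\alpha=\{x_\xi:\xi<\alpha\}$. Call $\alpha<\omega_1$ *good* if for every $x\in L$ there is $p\in L_\alpha$ such that no point of $L_\alpha$ lies strictly between $x$ and $p$.

Suppose the ordinals that are not good form a stationary set, and choose a witness $f(\alpha)\in L$ for each of them. By (C), $f$ converges to some $v$ along a stationary set $T$. For all large $\alpha\in T$ we have $v\in L_\alpha$, so some $x_\xi$ with $\xi<\alpha$ lies strictly between $f(\alpha)$ and $v$. By pressing down, a single $x_\xi$ does so for stationarily many $\alpha\in T$. This contradicts convergence.

So there is a closed unbounded set $C$ of good ordinals. Since $1$ is good, we may assume $1\in C$. For $x\ne x_0$, let $\alpha(x)$ be the largest $\alpha\in C$ with $x\notin L_\alpha$; it exists because $C$ is closed. Join $x$ by an edge to a point $p(x)\in L_{\alpha(x)}$ given by the goodness of $\alpha(x)$.

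The point $p(x)$ first appears in the enumeration before $x$ does. Iterating $p$ therefore leads to $x_0$ in finitely many steps, so the graph is connected.

Given $a<b$, choose $\beta\in C$ with $a,b\in L_\beta$. If $x\notin L_\beta$, then $\alpha(x)\ge\beta$. The closed interval with ends $x$ and $p(x)$ meets $L_{\alpha(x)}$ only in $p(x)$, so it cannot contain both $a$ and $b$. Thus $\{x,p(x)\}$ can span $[a,b]$ only when $x$ lies in the countable set $L_\beta$. The graph is thin.

### Step 5. (C) is equivalent to (M)

Both conditions include $|X|\le\aleph_1$.

Assume (2) and (3), and let $f$ map a stationary set into $L$. On a stationary subset, $f$ is either constantly $-\infty$, constantly $+\infty$, or, by (3), monotone with values in $X$. In the last case it converges in $X$ by (2) if it is bounded in $X$, and to $-\infty$ or $+\infty$ otherwise. This gives (C).

Now assume (C). A bounded monotone $\omega_1$-sequence in $X$ has a cofinal subsequence converging in $L$. By monotonicity the whole sequence converges, and by boundedness its limit lies in $X$. This gives (2).

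For (3), let $f:S\to X$ converge to $v$ along a stationary $T\subseteq S$. Shrinking $T$, assume that $f=v$, $f<v$ or $f>v$ throughout $T$. The first case is trivial and the other two are symmetric, so let $f<v$. Put
$$B=\{\beta\in T: f(\beta)\le f(\alpha)\text{ for some }\alpha\in T\text{ with }\alpha<\beta\}.$$
If $B$ were stationary, pressing down would give a single $\alpha$ with $f(\beta)\le f(\alpha)<v$ for stationarily many $\beta\in T$, contradicting convergence. So $T\setminus B$ is stationary, and $f$ is strictly increasing on it.

This proves Theorem 2, and hence Theorem 1. ∎

## Appendix. Arbitrary compact lines

Let $K$ now be any compact line, that is, a linearly ordered set that is compact in its order topology. Its connected components are closed intervals. Let $K_0$ be the closed subspace obtained by deleting $(a,b)$ from each nontrivial component $[a,b]$. It is zero-dimensional, so Theorem 1 applies to it.

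**Theorem 3** (Kalenda–Kubiś [4, Theorem 4.1]). *The line $K$ is Valdivia if and only if*

- (a) *every component of $K$ is Valdivia;*
- (b) *$K_0$ is Valdivia;*
- (c) *every point of uncountable character is isolated from one side.*

The proof below follows the outline in [4] for sufficiency. It avoids two results used there: the classification of connected Valdivia lines, and the fact that closed subsets of Valdivia lines are Valdivia.

*Proof.* In any Valdivia embedding, a point of countable character is countably supported, being the limit of a sequence of countably supported points. We use this in both directions.

*Necessity.* Let $K\subseteq\mathbb R^\Gamma$, with the set $D$ of its countably supported points dense. A nontrivial component $[a,b]$ is the closure of the open set $(a,b)$, so $D\cap[a,b]$ is dense in it. This gives (a).

For (c), let $p$ be isolated from neither side. Fix an enumeration of the support of each point of $D$. Recursively choose points of $D$
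$$a_1<a_2<\dots<p<\dots<b_2<b_1$$
so that $a_n$ and $b_n$ are within $1/n$ of $p$ at the first $n$ support coordinates of each $a_i$ and $b_i$ with $i<n$. Then $\sup a_n$ and $\inf b_n$ both agree with $p$ on the union of all these supports, and both vanish elsewhere. They are therefore equal, so the intervals $(a_n,b_n)$ form a countable base at $p$.

For (b), choose $a'<b'$ in $D\cap[a,b]$ for each nontrivial component $[a,b]$. Take $a'=a$ if $a$ is not isolated from the left, and $b'=b$ if $b$ is not isolated from the right. This is possible because, by (c), such endpoints lie in $D$.

Let $K_1$ consist of these chosen points and the points of all one-point components. Its complement is the union of the open sets $[a,a')$, $(a',b')$ and $(b',b]$. So $K_1$ is closed. It is order isomorphic to $K_0$, hence homeomorphic to it. A one-point component has a base of clopen neighbourhoods in $K$. Each of them contains a point of $D$ together with its whole component, and so meets $D\cap K_1$. Thus $D\cap K_1$ is dense in $K_1$.

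*Sufficiency.* Take Valdivia embeddings $(h_\gamma)$ of $K_0$ and $(g_{I,\delta})$ of each nontrivial component $I=[a,b]$. Let $D_0$ and $D_I$ be their sets of countably supported points.

By (c), each endpoint of $I$ is isolated from the outer side or has countable character in $K$. This has two consequences. First, $a$ and $b$ have countable character in $K_0$, so they lie in $D_0$. Second, $\operatorname{int}I$ is an $F_\sigma$ set, so some continuous $w_I:K\to[0,1]$ is nonzero exactly on $\operatorname{int}I$.

Choose a continuous $t_I:I\to[0,1]$ with $t_I(a)=0$ and $t_I(b)=1$. Extend each $h_\gamma$ to $K$ by the usual interpolation (compare [6, Section 4]):
$$h_\gamma=(1-t_I)\,h_\gamma(a)+t_I\,h_\gamma(b)\quad\text{on }I.$$
The extension is continuous on each $I$, and for $p<q$ in $K_0$ its oscillation on $[p,q]$ equals its oscillation on $[p,q]\cap K_0$. It is therefore continuous on $K$.

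Consider the continuous functions $h_\gamma$, $w_I$ and $w_Ig_{I,\delta}$, the last extended by zero outside $I$. The $h_\gamma$ separate the points of $K_0$. A point of $\operatorname{int}I$ is separated from any other point by $w_I$ or by some $w_Ig_{I,\delta}$. So these functions embed $K$.

A nonempty open set that meets some $\operatorname{int}I$ contains a point of $D_I$. Any other nonempty open set lies in $K_0$ and contains a point of $D_0$ at which every $w_I$ vanishes. In either case only countably many of our functions are nonzero at that point. Hence $K$ is Valdivia. ∎
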